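\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newenvironment{proof}{\noindent{\bf Proof: }}{~$\Box$\medskip}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\width}{width}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Superpolylogarithmic Lower Bounds for\\ Fully Dynamic Planar Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give two lower bounds of $2^{(\log n)^c}$, for a constant $c>0$, on the
amortized cost of maintaining the width of a planar point set under
insertions and deletions. The first is unconditional and holds in the
semigroup model, even offline. The second holds for all randomized
cell-probe algorithms, assuming a space lower bound for set disjointness.
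Both exceed every power of $\log n$, whereas insertions alone or deletions
alone can be handled in polylogarithmic amortized time.
\end{abstract}

\section{Introduction}

The {\em width} of a finite planar point set is the least distance between
two parallel lines that enclose it. It can be computed from the convex hull
in linear time \cite{HT}. The hull can be maintained in polylogarithmic
time per insertion or deletion \cite{OvL}, and so can the diameter
\cite{Chan10,Chan20}. For the width, no such bound has been found.

Early dynamic algorithms were approximate \cite{Jan,RSS}, or solved an
offline decision problem \cite{AS}, or assumed random updates \cite{Epp96}.
Eppstein \cite{Epp00} maintained the exact width in amortized time
$O(kn^\epsilon)$ for an update that changes $k$ hull features. With Chan's
later structure for three-dimensional hulls \cite{Chan10}, the factor
$n^\epsilon$ becomes polylogarithmic. This settles the cases of insertions
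only and deletions only, in which $k$ is constant on average. Eppstein asked
whether there is an efficient fully dynamic algorithm. The best published
bound we know is Chan's $O(\sqrt n\log^3n)$ amortized time \cite{Chan03}.
Conditional lower bounds are known for several other dynamic geometric
problems \cite{DI}, but we know of no superpolylogarithmic one for the width.

In this paper we prove that, in two senses, no polylogarithmic algorithm
exists. In the semigroup model used for range searching, we show
unconditionally that $n$ updates can require $n\cdot2^{(\log n)^c}$
operations. For unrestricted algorithms we give a reduction. An algorithm
with update time $\tau$ yields a structure for disjointness queries among $m$
subsets of a universe of size $d$, with query time $O(\tau\log m)$ and space
$O(\tau\, m^{2-1/\mathrm{polylog}\,d})$. Under a version of the folklore
conjecture that fast disjointness queries need nearly quadratic space
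(Conjecture~\ref{conj}), it follows that $\tau\ge2^{(\log n)^c}$. This holds
for integer coordinates of $O(\log n)$ bits, and allows amortization and
randomization. We do not prove an unconditional bound for unrestricted
algorithms.

Our approach is to find update sequences in which, again and again, one new
point is equally near to many old hull edges, while very few updates are
spent hiding the edges that would be nearer. We describe such sequences by
incidences between points and parabolas. The main step is a product that
roughly squares the number of edges met by each new point, and raises the
size of the construction only to a constant power. Iterating it gives $D$
edges per point at a size quasipolynomial in $D$.

Several ingredients are borrowed. Hiding features with an extra point is
familiar from \cite{DI}, and nested hiding resembles the marked ancestor
problem \cite{AHR}. Integer grids are the standard source of incidences
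\cite{Ele}. Our last two arguments use the classical bound for Boolean sums
\cite{Meh,Cha97}, and a reduction in the style of P\u atra\c scu's multiphase
problem \cite{Pat} combined with persistence \cite{DSST}.

\section{Sites and Lids}

A {\em parabola} is a polynomial $f(t)$ of degree at most two, and $\lc f$ is
its coefficient of $t^2$. Logarithms are binary.

A {\em schedule} consists of a nonempty finite set of {\em sites}
$s=(p_s,y_s)$ with distinct abscissas, and a sequence of operations. An
operation places a lid, removes a lid, or is a {\em probe} by a parabola
$f_i$. A {\em lid} is a set of sites that are consecutive in order of
abscissa. Lids may overlap or coincide, and none is present at the beginning
or the end. A site is {\em exposed} when it belongs to no current lid. We
require the following.
\begin{itemize}
\item[(S1)] Every site $s$ exposed at probe $i$ has $f_i(p_s)\le y_s$. If
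equality holds for an exposed site, we call $(i,s)$ a {\em contact}.
\item[(S2)] Different contacts $(i,s)$ at the same site have different slopes
$f_i'(p_s)$.
\end{itemize}
The {\em cost} of a schedule is its number of sites plus its number of lid
operations. The {\em degree} of a probe is its number of contacts. We write
$T$ for the number of probes and $I$ for the number of contacts, and put
$$K=I/T,\qquad \rho=\cost/I.$$
We seek schedules with $K$ large and $\rho$ small. Our starting point is the
{\em basic schedule} of order $M$. It has sites $(1,0)$ and $(2,0)$, no lids,
and probes $i(t-1)(t-2)$ for $1\le i\le M$, so $K=2$ and $\rho=1/M$.

All coordinates and coefficients will be rational. The {\em height} of $a/b$
in lowest terms is $\max(|a|,|b|)$. A schedule has {\em size} at most $H$,
where $H\ge16$, if its cost, its number of probes and all its heights are at
most $H$.

Each of our constructions chooses a bounded number of small parameters in
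turn. We write $\lambda_1\gg\lambda_2\gg\cdots$ to mean that $1/\lambda_a$ is
an integer between $H^{c_a}$ and $2H^{c_a}$, where the constant $c_a$ is large
enough in terms of $c_1,\dots,c_{a-1}$. A single ``small'' parameter is chosen
in the same way. A fixed rational expression in numbers of height $H^{O(1)}$
is either zero, or between $H^{-O(1)}$ and $H^{O(1)}$ in absolute value. This
gives the {\em sign rule}: a polynomial of bounded degree in a parameter,
whose coefficients are such expressions in earlier data, has the sign of its
lowest nonzero coefficient. In particular, it vanishes only if all its
coefficients do.

\begin{lemma}\label{lem:points}
Given a schedule of size at most $H$, there are a set $S_0$ consisting of two
points for each site and two further points, a point for each possible lid,
and a point $q_i$ and number $\omega_i$ for each probe, all of height
$H^{O(1)}$, with the following property. Take any family of lids such that
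$f_i(p_s)\le y_s$ for all uncovered sites. Let $S$ consist of $S_0$, the
points of these lids, and $q_i$. Then $\width(S)\ge\omega_i$, with equality if
and only if some uncovered site lies on $f_i$. In that case, the points of $S$
on boundaries of narrowest strips are $q_i$ and the two points of each such
site.
\end{lemma}

\begin{proof}
Scale the abscissas into $(-1/100,1/100)$. Within this interval, add a dummy
site between each two consecutive sites and one beyond each end, each strictly
above all probes. Let $\eps$ be small, and let
$\mathbf n(t)=(2t,t^2-1)/(1+t^2)$, a unit vector. To each real or dummy site
$(p,y)$ associate the line
$$\langle z,\mathbf n(p)\rangle=1+\eps y/(1+p^2).$$
For $f_i=at^2+bt+c$, put $q_i=\frac\eps2(b,a-c)$ and
$\omega_i=1+\frac\eps2(a+c)$. The distance from $q_i$ to the line of $(p,y)$ is
then
\begin{equation}\label{eq:dist}
\omega_i+\eps\,(y-f_i(p))/(1+p^2).
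\end{equation}

The two points of a site are the intersections of its line with the two
neighboring dummy lines. The point of a lid is the intersection of the dummy
lines just before and just after it. The two further points are $z_-$, on the
first dummy line with first coordinate $-2$, and $z_+$, on the last with first
coordinate $2$. For $\eps=0$ all lines are tangent to the unit circle. So, by
the sign rule, the intersection of two lines lies strictly outside the lines
between them and strictly inside all the others.

All these intersections are within $0.05$ of $(0,-1)$, the points $z_\pm$ are
within $0.05$ of $(\pm2,-1)$, and $q_i$ is close to the origin. Hence
$q_iz_-$ and $q_iz_+$ are hull edges of $S$, and the strips flush with them
have width more than $3/2>\omega_i$. Every other hull edge has outer normal
$\mathbf n(t)$ with $t$ between the first and last dummy abscissas, and $q_i$
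is the only extreme point in the opposite direction. A narrowest strip is
flush with a hull edge \cite{HT}, so it suffices to consider these $t$.

For each such $t$, some $z\in S$ is the intersection of two lines, with
abscissas $t_1\le t\le t_2$, that belong to dummy or uncovered sites. Indeed,
take the point of a lid if $t$ lies between its two dummies, and otherwise a
point of an uncovered site. Now
$\mathbf n(t)=a_1\mathbf n(t_1)+a_2\mathbf n(t_2)$ with $a_1,a_2\ge0$, and
$a_1+a_2>1$ unless $t\in\{t_1,t_2\}$. By (\ref{eq:dist}),
$\langle z-q_i,\mathbf n(t)\rangle\ge\omega_i$, with equality only if $t$ is the
abscissa of an uncovered site on $f_i$. Conversely, the line of such a site
supports $S$, has distance $\omega_i$ from $q_i$, and meets $S$ in just the two
points of that site.
\end{proof}

For the reduction from set disjointness we will need to switch individual
contacts off.

\begin{lemma}\label{lem:split}
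In a schedule of size at most $H$, we can perturb the probes and replace each
site $s$ by a run of consecutive sites, one for each contact $(i,s)$, so that
the new site for $(i,s)$ has a contact with probe $i$ and no other. Each lid is
replaced by the union of its runs. The result is a schedule of size
$H^{O(1)}$.
\end{lemma}

\begin{proof}
For small $\eps$, replace each probe $f$ by the parabola
$\bar f(t)=\min_x\,(f(x)+(t-x)^2/2\eps)$. For a contact $(i,s)$ with slope
$\sigma=f_i'(p_s)$, create the site $(p_s+\eps\sigma,\ y_s+\eps\sigma^2/2)$.
Suppose $s$ is exposed at the probe $f$. Taking $x=p_s$ gives
$\bar f(p_s+\eps\sigma)\le y_s+\eps\sigma^2/2$. Equality holds exactly when
$f(p_s)=y_s$ and $p_s$ is the minimizer, that is, $f'(p_s)=\sigma$. By (S2),
this happens only for probe $i$.
\end{proof}

\section{Multiplying Schedules}\label{sec:product}

We now combine two schedules so that their degrees multiply. It is convenient
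to build the product in a dual form. In a {\em tangent schedule}, the sites are
lines $y=\sigma_st+m_s$ with distinct slopes, ordered by slope, and each has a
marked abscissa $t_s$. The probes are strictly convex parabolas. Conditions
(S1) and (S2) are replaced by the following.
\begin{itemize}
\item[(T1)] Every exposed line either crosses the current probe in two points,
or is tangent to it at $t_s$. The latter case is a contact.
\item[(T2)] Probes in contact with the same site have different leading
coefficients.
\end{itemize}

\begin{lemma}\label{lem:dual}
A tangent schedule of size at most $H$ can be converted to a schedule of size
$H^{O(1)}$ with the same lid operations and contacts, whose sites have abscissas
$\sigma_s$.
\end{lemma}

\begin{proof}
For a probe $F$ with $a=\lc F$, let $F^\circ(\sigma)=\min_t(F(t)-\sigma t)$.
If line $s$ crosses $F$ then $F^\circ(\sigma_s)<m_s$. If it is tangent at $t_s$
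then
$$F^\circ(\sigma)=m_s-t_s(\sigma-\sigma_s)-(\sigma-\sigma_s)^2/4a.$$
For small $\eps$, use the sites $(\sigma_s,m_s-\eps t_s)$ and the probes
$F^\circ(\sigma+\eps)+\eps^2/4a$. Strict inequalities persist. At a contact, the
new probe passes through the new site with slope $-t_s-\eps/2a$, so (T2)
implies (S2).
\end{proof}

Call a schedule {\em balanced} if, for some integer $u$, the denominators of its
abscissas all lie in $[u,2u]$. For the rest of this section, fix two schedules of
size at most $H$, each with at least one contact. The first, $A$, is balanced,
and has sites $s$ with abscissas $p_s$ and probes $f_i$. The second, $B$, has
sites $r$ with abscissas $x_r$ and probes $g_j$. After an integer translation and
a polynomial increase in $H$, all abscissas are positive. In lowest terms, write
$p_s=v_s/u_s$ and $x_r=\bar v_r/w_r$.

The plan is to put tiny copies of $B$ at every contact of $A$. We need two
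auxiliary families of parabolas. The first lets one parabola imitate $g_j$ in
many copies at once. The second makes many probes share each site. To keep the
slopes of the sites apart we use a slight projective change of variable, the
{\em tilt} by $\beta$:
$$p^\beta=\frac p{1+\beta p},\qquad
f^\beta(t)=(1-\beta t)^2f\Bigl(\frac t{1-\beta t}\Bigr).$$
It is linear in $f$, and takes $(t-p)^2$ to $(1+\beta p)^2(t-p^\beta)^2$. For
$f=at^2+bt+c$ we have $\lc f^\beta=a-\beta b+\beta^2c$, and
\begin{equation}\label{eq:tilt}
f^\beta(p^\beta)=\frac{f(p)}{(1+\beta p)^2},\qquad
(f^\beta)'(p^\beta)=f'(p)-\frac{2\beta f(p)}{1+\beta p}.
\end{equation}
In particular, tilting preserves (S1) and (S2). Choose parameters
$$1/Z\gg\alpha\gg\eps_1\gg\eps_2\gg1/U\gg\beta\gg\theta\gg\eps_3\gg\eta,$$
and put $P_s=p_s^\beta$, $X_r=x_r^\alpha$ and $t_{sr}=P_s+\eta X_r$.

We define the first family. Write $g_j^\alpha=a_jt^2+b_jt+c_j$, and let
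$Y=10H^3U$. Let $\mathcal H_j$ be the set of pairs $(h,k)$ of integer parabolas
with
$$\lc h\in[Ua_j,\ Ua_j+u^2),\qquad\lc k\in[Ub_j,\ Ub_j+u^2),$$
and with all other coefficients in $\{1,\dots,Y\}$. Each $\mathcal H_j$ has
$J=u^4Y^4$ members. The {\em label} of $(h,k)$ at $s$ is
$(h(p_s),h'(p_s),k(p_s),k'(p_s))$. Put
$$L_{jhk}=\frac1U\Bigl(h^\beta+\theta k^\beta+\frac\eta2(k^\beta)'\Bigr)
+\eta^2c_j.$$

\begin{lemma}\label{lem:labels}
For fixed $j$ and $s$, different members of $\mathcal H_j$ have different labels
at $s$. Over all $j$, at most $36^2J$ labels occur at $s$. Moreover,
\begin{equation}\label{eq:local}
L_{jhk}(P_s+\eta x)=\Lambda+\eta\chi x+\eta^2\hat g(x),\qquad
\chi=\frac{(h^\beta)'(P_s)+\theta(k^\beta)'(P_s)}U.
\end{equation}
Here $\Lambda$ and $\chi$ depend only on $s$ and the label. The parabola
$\hat g$ does not involve $\eps_3$ or $\eta$, and its coefficients are within
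$2H^2/U$ of those of $g_j^\alpha$.
\end{lemma}

\begin{proof}
By Gauss's lemma, two integer parabolas have the same value and slope at $p_s$
exactly when they differ by an integer multiple of $(u_st-v_s)^2$. Since
$u_s\ge u$, this gives the first claim.

For the second, $|\lc h|\le4HU$. Subtract a multiple of $(u_st-v_s)^2$ from $h$
to bring its leading coefficient into $[0,u_s^2)$. This changes the other
coefficients by at most $Y$. So $(h(p_s),h'(p_s))$ takes at most
$u_s^2(3Y)^2\le36u^2Y^2$ values, and the same holds for $k$.

Expanding about $P_s$ gives (\ref{eq:local}) with
\begin{align*}
U\Lambda&=h^\beta(P_s)+\theta k^\beta(P_s)+\tfrac\eta2(k^\beta)'(P_s),\\
U\hat g(x)&=(\lc h^\beta+\theta\lc k^\beta)x^2+(\lc k^\beta)x+Uc_j.
\end{align*}
By (\ref{eq:tilt}), the label determines $\Lambda$ and $\chi$. The top two
coefficients of $U\hat g$ are within $1$ of $\lc h$ and $\lc k$, and hence within
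$u^2+1$ of $Ua_j$ and $Ub_j$.
\end{proof}

For the second family, let $\mathcal N$ be the set of the $Z^9$ polynomials
$N(t_1,t_2)$ of degree two in each variable with coefficients in
$\{1,\dots,Z\}$. Tilt $N$ by $\beta$ in $t_1$ and by $\alpha$ in $t_2$. Expand the
result about any point $(P,X)$ as $\sum n_{ab}(t_1-P)^a(t_2-X)^b$, and put
$$G_N(t)=n_{22}\xi^2+(n_{12}+\eta n_{21})\xi
+n_{02}+\tfrac12\eta n_{11}+\eta^2n_{20},\qquad\xi=t-P-\eta X.$$
This formula sends $(t_1-a)^2(t_2-b)^2$ to $(t-a-\eta b)^2$. Such products span
the space, so $G_N$ does not depend on $(P,X)$. Expanding about $(P_s,X_r)$ gives
$$G_N'(t_{sr})=\mu_s(N)+\eta\,\nu_r(N),$$
where $\mu_s=n_{12}$ does not depend on $r$, and $\nu_r=n_{21}$ does not depend on
$s$. Both are linear in $N$. Say that two members of $\mathcal N$ are in the same
{\em class} at $(s,r)$ if they differ by a multiple of $(t_1-p_s)^2(t_2-x_r)^2$.

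\begin{lemma}\label{lem:classes}
There are at most $36H^4Z^8$ classes at $(s,r)$. If $N\ne N^*$ are in the same
class, they have the same $\mu_s$ and $\nu_r$, and $G_N-G_{N^*}$ is a nonzero
multiple of $(t-t_{sr})^2$.
\end{lemma}

\begin{proof}
The polynomial $(u_st_1-v_s)^2(w_rt_2-\bar v_r)^2$ has integer coefficients of
absolute value at most $4H^4$. Adding it takes at most $9\cdot4H^4Z^8$ members out
of $\mathcal N$, and every class contains such a member. The other claims hold
because the tilt of $N-N^*$ is a nonzero multiple of $(t_1-P_s)^2(t_2-X_r)^2$.
\end{proof}

The probes of the product are
\begin{equation}\label{eq:probe}
F_{Njhki}=t^2+\eps_1G_N+\eps_2L_{jhk}+\eps_3f_i^\beta,
\end{equation}
for all $N\in\mathcal N$, all $j$ and $i$, and all $(h,k)\in\mathcal H_j$. Their
leading coefficients lie between $1/2$ and $2$. Whenever $(i,s)$ is a contact of
$A$ and $(j,r)$ is a contact of $B$, the tangent line to $F_{Njhki}$ at $t_{sr}$ is
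a site, with marked abscissa $t_{sr}$. By Lemma~\ref{lem:classes}, this line
depends on $N$ only through its class $[N]$. We name the site
$(s,r,[N],j,h,k,i)$, and its label is that of $(h,k)$ at $s$.

\begin{lemma}\label{lem:order}
The order of the sites by slope is the lexicographic order of the vectors
$$\bigl(p_s,\ \ \eps_1\mu_s(N)+\eps_2\chi,\ \ f_i'(p_s),\ \ x_r,\ \ \nu_r(N),
\ \ g_j'(x_r)\bigr).$$
Sites that agree in the first two entries have the same label. Sites that agree in
the first three have the same $i$, and sites that agree in the first five have the
same class. Sites that agree in all six have the same name.
\end{lemma}

\begin{proof}
The slope of a site is $\sigma_0+\eta\sigma_1$, where
\begin{align*}
\sigma_0&=2P_s+\eps_1\mu_s(N)+\eps_2\chi+\eps_3(f_i^\beta)'(P_s),\\
\sigma_1&=2X_r+\eps_1\nu_r(N)+\eps_2\hat g'(X_r)+2\eps_3(\lc f_i^\beta)X_r.
\end{align*}
Neither involves $\eta$, so the order is lexicographic in $(\sigma_0,\sigma_1)$.
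Compare two sites, marking the data of the second with stars.

The multipliers of $\eps_1$, $\eps_2$ and $\eps_3$ are bounded in absolute value by
a power of $H$ that depends only on the choice of $Z$. So the first entry decides
the comparison unless $s=s^*$. The second entry decides next, by the sign rule for
$\eps_3$. After that the third entry decides, by (\ref{eq:tilt}), since
$f_i(p_s)=f_{i^*}(p_s)$. If it also agrees then $i=i^*$ by (S2), and
$\sigma_0=\sigma_0^*$.

Suppose that the first two entries agree. Write $p=p_s$, $\dot h=(h-h^*)/U$,
$\dot k=(k-k^*)/U$, and
$$N-N^*=V_0(t_2)+V_1(t_2)(t_1-p)+V_2(t_2)(t_1-p)^2.$$
By (\ref{eq:tilt}), equality of the second entries says that
$$(1+\beta p)\bigl(\eps_1\lc V_1^\alpha+\eps_2\dot h'(p)
+\eps_2\theta\dot k'(p)\bigr)
=2\beta\bigl(\eps_1\lc V_0^\alpha+\eps_2\dot h(p)+\eps_2\theta\dot k(p)\bigr).$$
The sign rule, for $\theta$ and then for $\beta$, gives $\dot k(p)=\dot k'(p)=0$ and
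$$\eps_1\lc V_1^\alpha+\eps_2\dot h'(p)=0,\qquad
\eps_1\lc V_0^\alpha+\eps_2\dot h(p)=0.$$
Since $Y/U=10H^3$, the numbers $\dot h(p)$ and $\dot h'(p)$ are bounded by a fixed
power of $H$. The terms $\eps_1\lc V_a^\alpha$ are formed from data chosen before
$\eps_2$, so they are too large to be cancelled unless they are zero. Hence all four
terms vanish. Thus the labels agree, and the sign rule for $\alpha$ gives
$V_0=V_1=0$.

Now suppose that the first three entries agree, and compare $\sigma_1$. The fourth
entry decides unless $r=r^*$. In that case the $\eps_3$ terms are equal, and
$$\nu_r(N)-\nu_r(N^*)=(1+\beta p)^2
\Bigl(V_2'(x_r)-\frac{2\alpha V_2(x_r)}{1+\alpha x_r}\Bigr).$$
The last factor is formed from data chosen before $\eps_2$. If it is nonzero, the
fifth entry therefore outweighs the $\eps_2$ terms. If it is zero, the sign rule for
$\alpha$ gives $V_2(x_r)=V_2'(x_r)=0$, so the classes agree. Finally, if $j\ne j^*$,
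the sixth entries differ by (S2), and they decide by (\ref{eq:tilt}) and the error
bound of Lemma~\ref{lem:labels}. If $j=j^*$, that lemma gives $(h,k)=(h^*,k^*)$.
\end{proof}

\begin{lemma}\label{lem:tangent}
These sites and probes can be arranged into a tangent schedule of size $H^{O(1)}$
with $\rho=O(\rho_B+\rho_A/K_B)$. The degree of $F_{Njhki}$ is the product of the
degrees of $f_i$ and $g_j$.
\end{lemma}

\begin{proof}
The schedule has one epoch for each $N\in\mathcal N$. In this epoch, a site is
{\em active} if its class contains $N$. A {\em copy} is the set of active sites with
a given $s$, label and $i$. By Lemma~\ref{lem:labels} there are $O(JI_A)$ copies.

By Lemma~\ref{lem:order}, the sites of a copy with a given $r$ are consecutive among
all sites. So $O(JI_A\cost_B)$ lids cover exactly the inactive sites, and we keep
them in place for the whole epoch. The active sites are ordered by $p_s$, then
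grouped by label, then grouped by $i$, and then ordered by $x_r$. Any set that is
consecutive among the active sites can be covered by one lid that covers no other
active site.

Run through the operations of $B$. Carry out each lid operation in every copy, on
the sites whose $r$ belongs to the lid. (Empty lids are always omitted.) When probe
$j$ is reached, do the following for each $(h,k)\in\mathcal H_j$.
\begin{enumerate}
\item Cover each active site whose label differs from the label of $(h,k)$ at its
$s$. One interval is left for each $s$ at most, so this takes $O(\cost_A)$ lids.
\item Run through the operations of $A$. Carry out each lid operation on the active
sites whose $s$ belongs to the lid, and use $F_{Njhki}$ as probe $i$.
\item Remove the lids of step 1.
\end{enumerate}

We check (T1). Let $(s,r,[N],j^*,h^*,k^*,i^*)$ be exposed at $F=F_{Njhki}$. Then $s$
is exposed at probe $i$ of $A$, $r$ is exposed at probe $j$ of $B$, and the labels of
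$(h,k)$ and $(h^*,k^*)$ at $s$ agree. The site is tangent to
$F^*=F_{Nj^*h^*k^*i^*}$, and by (\ref{eq:local}),
$$(F-F^*)(P_s+\eta x)=\eps_3(f_i^\beta-f_{i^*}^\beta)(P_s+\eta x)
+\eps_2\eta^2(\hat g-\hat g^*)(x).$$
Let $d_0$ and $d_1$ be the value and derivative of $F-F^*$ at $t_{sr}$. The minimum of
$F$ minus the line of the site is $d_0-d_1^2/(4\lc F)$. So the line crosses $F$ if
$8d_0-d_1^2<0$.

If $i\ne i^*$, then by (S1) and (S2) the parabola $f_i^\beta-f_{i^*}^\beta$ is either
negative at $P_s$, or zero with nonzero slope. Hence $8d_0-d_1^2$ is a polynomial in
$\eta$ with negative constant term, and is negative.

If $i=i^*$ and $j\ne j^*$, then
$$\frac{8d_0-d_1^2}{\eps_2\eta^2}
=8(\hat g-\hat g^*)(X_r)-\eps_2\bigl((\hat g-\hat g^*)'(X_r)\bigr)^2.$$
With $g_j^\alpha$ and $g_{j^*}^\alpha$ in place of $\hat g$ and $\hat g^*$, the right
side is negative for the same reason, and is formed from data chosen before $U$.
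Errors of $2H^2/U$ in the coefficients do not change its sign.

If $i=i^*$ and $j=j^*$, then $(h,k)=(h^*,k^*)$ by Lemma~\ref{lem:labels}, and we have
a contact. Such a site exists and is exposed for every pair of contacts $(i,s)$ and
$(j,r)$. This proves (T1) and the claim about degrees. The probes in contact with one
site differ only in $N$, within one class, so Lemma~\ref{lem:classes} gives (T2).

An epoch has $JI_AI_B$ contacts and $O(JI_A\cost_B+JT_B\cost_A)$ lid operations. The
ratio is $O(\rho_B+\rho_A/K_B)$. By Lemma~\ref{lem:classes}, the total number of sites
divided by the total number of contacts is at most $36H^4/Z$. This is at most
$1/H\le1/T_B\le\rho_B$. All counts and heights are $H^{O(1)}$.
\end{proof}

\section{Iterating the Product}

To use the product again we must make it balanced, without discarding too many
contacts. Let $W$ be the largest denominator of an abscissa in a schedule. The
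{\em spread} $\Delta$ of the schedule is the average, over all contacts, of
$\log(W/w)$, where $w$ is the denominator of the abscissa of the contact's site. We
keep the spread small by choosing two parameters at random, so that fractions seldom
cancel.

\begin{lemma}\label{lem:gcd}
Let $a$ and $b$ be coprime integers, let $1\le m\le H^{O(1)}$, and let $Q$ be uniform
on an interval of at least $m$ integers. Then the expected value of
$\log\gcd(aQ+b,m)$ is $O((\log\log H)^2)$.
\end{lemma}

\begin{proof}
A prime power $\pi^e$ dividing $m$ divides $aQ+b$ for at most one residue of $Q$
modulo $\pi^e$, and so with probability at most $2/\pi^e$. The expectation is thus at
most $4\sum_{\pi\mid m}(\log\pi)/\pi$. There are at most $\log m$ terms, so the sum is
$O(\sum_{x\le2+\log m}(\log x)/x)$.
\end{proof}

\begin{lemma}\label{lem:product}
There is a constant $c\ge2$ with the following property. Let $A$ and $B$ be schedules
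of size at most $H$, each with a contact, and let $A$ be balanced. Then there is a
schedule of size at most $H^c$ with
$$K=K_AK_B,\qquad\rho\le c(\rho_B+\rho_A/K_B),\qquad
\Delta\le\Delta_B+c(\log\log H)^2.$$
Its maximum degree is the product of the maximum degrees of $A$ and $B$.
\end{lemma}

\begin{proof}
Carry out the construction of Section~\ref{sec:product} with $\bar Q=1/\alpha$ and
$1/\eta$ prime, and with $Q=1/\beta$ uniformly random in its range. Let $m_{sr}$ be the
denominator of $t_{sr}/\eta=P_s/\eta+X_r$, and let $e$ be uniformly random between $1$
and $\max m_{sr}$.

The nonconstant coefficients of all the parabolas $\eps_1G_N+\eps_2L_{jhk}$ have a
common denominator $H^{O(1)}$. Let $E=H^{O(1)}$ be a sufficiently large multiple of it.
In (\ref{eq:probe}), round the coefficients of $\eps_3f_i^\beta$ to multiples of $1/E$,
and add $et^2/E$. Define the sites as before, by tangents at $t_{sr}$. Differences
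between probes sharing a site are unchanged. The order of the slopes and the crossings
in (T1) are strict inequalities with slack $H^{-O(1)}$, so they persist. Apply
Lemma~\ref{lem:dual}, and multiply all abscissas by $E/\eta$. Everything except the
bound on $\Delta$ now follows from Lemma~\ref{lem:tangent}.

Consider a contact at $t_{sr}$ with probe $F$. We have
$EF=(a+e)t^2+bt+\mathrm{const}$, for integers $a$ and $b$ that do not depend on $e$. The
final abscissa of its site is
$$2(a+e)(P_s/\eta+X_r)+b/\eta,\qquad\mbox{where}\quad
P_s=\frac{Qv_s}{Qu_s+v_s},\quad X_r=\frac{\bar Q\bar v_r}{\bar Qw_r+\bar v_r}.$$
Its denominator is at most $6Qu\bar QW_B$. We bound it from below. The fraction for
$X_r$ is in lowest terms. The fraction for $P_s$ cancels by a factor of at most
$\gcd(Q,v_s)^2$, and multiplying by the large prime $1/\eta$ cancels nothing more. A sum
of reduced fractions with denominators $b_1$ and $b_2$ has denominator at least
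$b_1b_2/\gcd(b_1,b_2)^2$. So the final denominator is at least
$$\frac{Qu\bar Qw_r}
{2\gcd(Q,v_s)^2\,\gcd(Qu_s+v_s,\ \bar Qw_r+\bar v_r)^2\,\gcd(a+e,\ m_{sr})}.$$
By Lemma~\ref{lem:gcd}, the expected contribution of this contact to the spread is at
most $\log(W_B/w_r)+O((\log\log H)^2)$. The contacts are indexed by a set that does not
depend on $Q$ or $e$, and every contact of $B$ gives rise to equally many of them.
Averaging shows that some choice of $Q$ and $e$ satisfies the bound.
\end{proof}

\begin{lemma}\label{lem:main}
There is a constant $C$ such that, for all integers $M\ge2$ and $D\ge\max(4,\log M)$,
there is a schedule of size at most $M^{(\log D)^C}$ in which every probe has degree at
least $D$, and $T\ge M\cdot\cost$.
\end{lemma}

\begin{proof}
Let $\ell$ be the least integer that exceeds a suitable constant and satisfies
$2^\ell\ge\log2D$. Then $2^\ell=O(\log D)$. Start from the basic schedule of order
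$M_0=M\,2^{4^\ell}$. We apply Lemma~\ref{lem:product} a total of $5\ell$ times, always
with the current schedule as $B$. All sizes are then at most
$$H=(3M_0)^{c^{5\ell}}\le M^{(\log D)^C}.$$
Since $\log\log M\le2^\ell$, we have $\log\log H=O(2^\ell)$. So all spreads are
$O(\ell4^\ell)$, and they satisfy $4\Delta+2\le\lambda$, where $\lambda=8^\ell$.

In the first $4\ell$ steps, let $A$ be the basic schedule, which is balanced. After
them, $K=2^{4\ell+1}\ge2\lambda$ and $\rho\le(2c)^{4\ell}/M_0$.

In the last $\ell$ steps, obtain $A$ from $B$ as follows. At least half of the contacts
of $B$ have $\log(W/w)\le2\Delta$. So some value of $\lfloor\log(W/w)\rfloor$ accounts
for at least a $1/\lambda$ fraction of all contacts. Keep only the sites with this value.
The result is balanced, with $K_A\ge K_B/\lambda$ and $\rho_A\le\lambda\rho_B$. Each such
step therefore at least squares $K/\lambda$, and multiplies $\rho$ by at most $2c$.

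At the end, $K\ge2^{2^\ell}\ge2D$ and $\rho\le(2c)^{5\ell}/M_0$, and the maximum degree is
at most $D^+=2^{(4\ell+1)2^\ell}$. Delete the probes of degree less than $D$. At least
half of the contacts remain, so the number of remaining probes is at least
$$\frac I{2D^+}=\frac{\cost}{2\rho D^+}\ge M\cdot\cost,$$
because $2^{4^\ell}\ge2(2c)^{5\ell}D^+$ for large $\ell$.
\end{proof}

\section{Lower Bounds for Dynamic Width}

We can now prove our main results, beginning with the semigroup model \cite{Yao,Cha97}.
Each inserted point carries a weight from a commutative semigroup. After each update, the
algorithm must produce the sum of the weights of the points that determine the width, that
is, the points on the boundary of some narrowest strip. It may know all the updates in
advance, and all geometric computation is free. Its only operation on weights is to add
two values already obtained, and the same additions must work for every assignment of
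weights. As usual the semigroup is {\em faithful}: two sums that agree under all
assignments involve the same set of weights. Examples are $(\mathbb R,\min)$,
$(\mathbb Z,+)$ and $(\{0,1\},\vee)$.

\begin{theorem}\label{thm:semigroup}
There is a constant $c>0$ such that, for all large $n$, some sequence of at most $n$
insertions and deletions requires $n\cdot2^{(\log n)^c}$ additions to maintain the width
in the semigroup model.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:main} with $M=2$ and $D=\lfloor2^{(\log n)^{1/(2C)}}\rfloor$, so that
$T\le2^{\sqrt{\log n}}$. Then apply Lemma~\ref{lem:points}. Insert $S_0$ and follow the
schedule, keeping the points of the current lids in the set. For probe $i$, insert and then
delete $q_i$. Finally delete $S_0$. This takes $O(T)$ updates.

The output for probe $i$ involves at least $2D+1$ weights. Two probes that share a site are
different parabolas, by (S2), so they share at most two sites. Hence two of these outputs
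share at most four weights. Call an addition {\em large} if its result involves more than
four weights. A large addition contributes to at most one of the outputs. If $g$ large
additions contribute to an output, then every weight in it is involved in one of their $2g$
operands that is not itself the result of a large addition. So $8g\ge2D+1$, and at least
$TD/4$ additions are needed in all.

Repeating the sequence with fresh weights gives at most $n$ updates that require
$\Omega(nD)$ additions. Any $c<1/(2C)$ will do.
\end{proof}

For unrestricted algorithms we use the cell-probe model with words of logarithmic length,
in which only memory accesses are counted. Say that the width can be maintained in time
$\tau(n)$ if there is a randomized algorithm with the following guarantee, for sets of at
most $n$ points with integer coordinates in $[-n,n]$. On any fixed sequence of $k$ updates
starting from the empty set, it takes expected time at most $k\tau(n)$. After each update it
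reports the width to within an additive error of $1$, with probability at least $9/10$.

In the {\em set disjointness} problem, we preprocess subsets $X_1,\dots,X_m$ and
$Y_1,\dots,Y_m$ of $\{1,\dots,d\}$. A query gives two indices $a$ and $b$, and asks whether
$X_a\cap Y_b$ is empty. We allow shared random bits and error probability $1/3$.

\begin{theorem}\label{thm:reduction}
There is a constant $C'$ with the following property. If the width can be maintained in time
$\tau(n)$, then for all $d\ge\max(4,\log m)$, set disjointness can be solved with query time
$O(\tau(m)\log m)$ and space
$$O\bigl(\tau(m)\,m^{2-1/(\log d)^{C'}}\bigr).$$
If the width algorithm is deterministic, so is this structure.
\end{theorem}

\begin{proof}
Let $\tau=\tau(m)$ and $M=\lfloor m^{1/(\log d)^{C'}}\rfloor$. We may assume $M\ge2$ and
$\tau\le m$, since otherwise a table of all answers suffices. Take the schedule of
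Lemma~\ref{lem:main} with $D=d^2$, and let $H$ be its size bound. By choosing $C'$ large, we
ensure that all quantities $H^{O(1)}$ below are at most $m$.

Color the sites at random with the colors $1,\dots,d$. The contacts of a probe miss some color
with probability at most $de^{-d}\le1/2$. Fix a coloring in which at least $T/2$ probes have
contacts of every color. Divide the sets $X_a$ into $O(m/T)$ groups, and assign the sets of
each group to distinct probes of this kind. We build a separate structure for each group,
ignoring groups whose sets are all empty.

Split the sites by Lemma~\ref{lem:split}. Keep the new site for $(i,s)$ if and only if probe
$i$ is assigned a set that contains the color of $s$. Apply Lemma~\ref{lem:points} to the
result, and insert $S_0$. Then perform one round for each set $Y_b$. In this round, first
cover the run of each original site whose color is not in $Y_b$, using one lid per run. Next
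carry out the lid operations of the schedule, skipping the probes. Finally remove the added
lids. The total number of updates is $k=O(H^2+m\cdot\cost)=O(mT/M)$, where $\cost$ refers to
the schedule before splitting.

Let $X_a$ be assigned to probe $i$, and suppose that we inserted $q_i$ at the moment when round
$b$ skips that probe. By Lemmas~\ref{lem:points} and~\ref{lem:split}, the width would be
$\omega_i$ if $X_a$ meets $Y_b$, and larger otherwise. The square of the width is a rational
number of height $H^{O(1)}$, so the gap is at least $H^{-O(1)}$. Scale all points by $H^{O(1)}$
and round them to integers, which changes each width by at most $2$. A correct report from the
algorithm, compared with a stored threshold, now decides whether $X_a$ meets $Y_b$.

Since the time bound is amortized, some of these insertions may be slow. Consider the pairs
$(a,b)$ in time order. Call a pair {\em slow} if inserting its point $q_i$, after the updates
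so far, would take expected time more than $4\tau$. For a slow pair, add the insertion and
deletion of $q_i$ to the update sequence, and store the true answer in a sorted table. If there
are $z$ slow pairs then $4\tau z\le(k+2z)\tau$, so $z\le k/2$. The resulting sequence has at
most $2k$ updates, and does not depend on the random bits.

Run the algorithm on this sequence. Record every write to memory with its address and its time,
where the time specifies the round and the position in the schedule, and sort the records. Give
up if there are more than $20k\tau$ of them, which has probability at most $1/10$. The contents
of any cell at any time can now be found by binary search.

To answer a query, first look in the table of slow pairs. If the pair is not there, simulate the
insertion of $q_i$ on the memory as it stood at the appropriate time, keeping new writes in
scratch space. Stop after $40\tau$ steps. The probabilities of stopping early and of a wrong
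report are each at most $1/10$, so the total error is less than $1/3$. The query time is
$O(\tau\log m)$, and all groups together use $O(\tau m^2/M)$ words.
\end{proof}

A folklore conjecture, stated by P\u atra\c scu and Roditty \cite{PR}, holds that set
disjointness with constant query time needs space $m^2$ up to polylogarithmic factors, even when
$d$ is polylogarithmic. Goldstein et al.\ \cite{GKLP} proposed an extension to larger query
times. We use the following variant, whose formulation is ours. It covers larger query times than
the conjecture of \cite{PR}, but it excludes only much greater savings in space.

\begin{conjecture}\label{conj}
There are constants $a>0$ and $0<\gamma<\delta<1$ such that the following holds for all large $m$
and all $d$ with $(\log m)^{1/\gamma}\le d\le2^{(\log m)^\gamma}$. Every set disjointness
structure with space at most $m^2/2^{(\log m)^\delta}$ has query time at least $d^a$.
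\end{conjecture}

The slack in the space bound is deliberate. Alman and Vassilevska Williams \cite{AV} recently
obtained preprocessing time $O(m^2/d^{0.063})$ with query time $O(d^{0.437})$, for
$d\le m^{1/18}$. Their saving is a small power of $d$, while the conjecture concerns savings
larger than every power of $d$.

\begin{corollary}
If Conjecture~\ref{conj} holds, there is a constant $c>0$ such that maintaining the width
requires time $\tau(n)\ge2^{(\log n)^c}$ for all large $n$. The cases of the conjecture with
$d=(\log m)^{O(1)}$ already rule out polylogarithmic time.
\end{corollary}

\begin{proof}
Let $b=\min(\gamma,(1-\delta)/(2C'))$, and let $(\log m)^{1/\gamma}\le d\le2^{(\log m)^b}$.
Suppose that $\tau(m)\le d^{a/2}/\log m$. Theorem~\ref{thm:reduction} then gives query time
$O(d^{a/2})$ and space $O(d^{a/2}m^2/2^{(\log m)^{(1+\delta)/2}})$. For large $m$ this contradicts
the conjecture. Hence $\tau(m)>d^{a/2}/\log m$. For the first claim take $d$ as large as allowed,
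and any $c<b$. For the second take $d$ to be an arbitrarily large power of $\log m$.
\end{proof}

\section{Conclusions and Open Problems}

We have shown that fully dynamic planar width needs more than polylogarithmic time,
unconditionally in the semigroup model and conditionally in general. Our exponent $c$ is small,
since it is determined by the growth in size at each product, and we have not tried to optimize
it. How large can it be made? Can Conjecture~\ref{conj} be replaced by an assumption about running
time alone?

The numbers $\omega_i$ in our construction vary from probe to probe, so our bounds do not address
the problem of comparing the width with one fixed threshold. The reduction also uses an accuracy
that is inverse polynomial in $n$. What is the right dependence on $\epsilon$ for maintaining a
$(1+\epsilon)$-approximation? Finally, our schedules really concern queries for the hull edge
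nearest to a given point. Which other dynamic problems must answer such queries, and so inherit
these bounds?

\end{document}
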